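# Recursive Shape Languages Realise Every Circuit Value Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under least and greatest fixpoint semantics (LFP, GFP), validation against a fixed recursive ShEx or SHACL schema takes polynomial time. Some schemas parallelise well and others are P-complete, so one may hope for a classification of all schemas. We show that no dichotomy exists. For every logspace-decidable family of Boolean circuits we construct a schema whose validation problem is equivalent, under polylogarithmic-space reductions, to evaluating the circuits of that family. The schema lies in the common core of ShEx and SHACL and uses no negation, counting, inverse predicates or path expressions. Consequently, unless P is contained in polylogarithmic space, some schema is neither in NC nor P-complete. The theorem also determines, up to the same reductions, exactly which complexities arise in circuit evaluation over finite algebras. The proof uses a finite schema that implicitly enforces an infinite tower of checks.

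## 1 Introduction

A validator typically runs one schema against many large graphs, so the cost that matters is the cost of that particular schema. Ahmetaj et al. (2026) place recursive ShEx and SHACL in a common framework, built around a simple shape language SSL. They establish the worst-case data complexity: P under LFP and GFP, and NP under the supported model semantics (SMS).

Individual schemas differ greatly. Those expressing reachability can be validated in polylogarithmic parallel time, while those evaluating Boolean circuits are P-complete. In several neighbouring settings, every problem falls on one side of such a divide. Does the same hold for recursive shapes?

There is good reason to expect so. The usual way to refute a dichotomy is to make the language recognise grids, and then write computations on them. Fixpoint shapes in the core of SSL cannot do this, since they cannot even tell a graph from its unfolding into a tree. We show that the answer is nevertheless negative.

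*Our Contributions.* (1) We prove that every circuit value problem, restricted to any logspace-decidable family of circuits, is equivalent to validation against a fixed negation-free SSL schema. This holds under LFP and under GFP (Theorem 1).

(2) We deduce that schemas of intermediate complexity exist if and only if P is not contained in polylogarithmic space. Under that assumption, it is also undecidable whether a given schema can be validated in polylogarithmic space (Corollaries 1 and 2).

(3) We characterise the complexities of circuit evaluation over finite algebras: they are exactly those of the problems in (1) (Corollary 3). The known dichotomies for monoids and semirings therefore do not extend to all finite algebras, under the same assumption.

(4) For comparison, we show by a conventional argument that SMS realises every nontrivial problem in NP (Proposition 1).

The main construction is in Section 4. The remaining proofs are in the appendices.

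### Related Work

*Complexity of Shape Languages.* Corman et al. (2018) prove NP-hardness under SMS, and Corman et al. (2019) identify tractable fragments. These results and those of Ahmetaj et al. (2026) bound the complexity of whole languages. We are not aware of a classification of individual schemas.

*Dichotomies.* Finite-domain constraint satisfaction problems are in P or NP-complete (Bulatov 2017; Zhuk 2020). Feder and Vardi (1998) show that slightly richer logics realise all of NP, and so have no dichotomy by Ladner's theorem (1975b). Lutz and Wolter (2017) obtain results of both kinds for description logics. Within P, queries mediated by $\mathcal{EL}$ ontologies are in $\mathrm{AC}^0$, NL-complete or P-complete (Lutz and Sabellek 2022).

*Finite Algebras.* Circuit evaluation is in $\mathrm{NC}^2$ or P-complete for every finite monoid (Beaudry et al. 1997) and every finite semiring (Ganardi et al. 2018). These are the closest results to ours. Idziak et al. (2020) find conditionally intermediate problems for circuit *satisfiability* over finite algebras.

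*Techniques.* Dividing a machine's memory between several automata goes back to Kozen (1977); see also Karakostas et al. (2003). Combining a compression step with the recursion theorem is familiar from fixed-point tile sets (Durand et al. 2012) and from Ji et al. (2020). We combine these ideas with certificates whose bits are themselves computed by the schema.

## 2 Schemas, Circuits, and Reductions

### 2.1 Plain Schemas

A graph is a finite set of triples $(u,a,v)$, viewed as labelled edges. We use the following fragment of SSL, where $s$ is a shape name and $a$ a predicate:
$$\varphi ::= \top \mid \bot \mid s \mid \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \exists a.\varphi \mid \forall a.\varphi .$$
A *catalogue* is a finite set of declarations $s:\varphi$. An assignment of node sets to shape names is *correct* if it satisfies every declaration as an equation. LFP and GFP select the least and the greatest correct assignment.

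A *plain schema* is such a catalogue with the single selector $\mathit{ok}:\mathsf{test}(o)$, for a constant $o$. A graph conforms if $\mathit{ok}$ holds at $o$. The *validation problem* of a schema asks whether a given graph conforms. Plain schemas are expressible in both ShEx and SHACL.

Swapping $\top$ with $\bot$, $\wedge$ with $\vee$, and $\exists$ with $\forall$ turns the least correct assignment into the complement of the greatest one (Ahmetaj et al. 2026, Proposition 1). Our reductions allow complementation, so it suffices to treat LFP.

Fix a finite set $\Sigma$ of predicates and ignore all other edges. A *summary* is a finite set $Q$ with a function $\delta:2^{\Sigma\times Q}\to Q$. It gives each node $v$ from which no cycle is reachable a type
$$\mathrm{tp}(v)=\delta\big(\{(a,\mathrm{tp}(v')) \mid (v,a,v')\text{ is an edge}\}\big).$$

**Lemma 1.** *For every summary and $F\subseteq Q$, some plain schema is satisfied under LFP exactly when no cycle is reachable from $o$ and $\mathrm{tp}(o)\in F$.*

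*Proof.* Declare $\mathit{ok}:\bigvee_{q\in F}s_q$ and
$$s_q:\bigvee_{\delta(S)=q}\Big(\bigwedge_{(a,q')\in S}\exists a.s_{q'}\ \wedge\ \bigwedge_{a\in\Sigma}\forall a.\!\!\bigvee_{(a,q')\in S}\!\!s_{q'}\Big).$$
By induction on the fixpoint stage, a node with shape $s_q$ reaches no cycle and has type $q$. The converse follows by induction on the height of the node. ∎

### 2.2 Circuit Value Problems

A *circuit* is a numbered list of gates. Each gate is a constant or the NAND of two earlier gates. For a set $\mathcal F$ of circuits, let
$$\mathrm{CVP}(\mathcal F)=\{(C,g)\mid C\in\mathcal F\text{ and gate }g\text{ of }C\text{ has value }1\}.$$
When $\mathcal F$ contains all circuits, this is the P-complete problem CVP (Ladner 1975a).

Let polyL be the class of problems decidable in space $\log^{O(1)}n$. It contains NC and corresponds to polylogarithmic parallel time with no bound on the number of processors. It is generally believed that $\mathrm P\not\subseteq\mathrm{polyL}$.

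We write $X\le Y$ if $X$ is decided in polylogarithmic space with an oracle for $Y$. The query tape is write-only and is erased after each query. The relation $\le$ is transitive, because a query can be regenerated from the configuration that follows the previous answer. We write $\equiv$ for the induced equivalence.

## 3 The Complexity of Individual Schemas

**Theorem 1.** *For every logspace-decidable set $\mathcal F$ of circuits there is a plain schema whose validation problem $V$ under LFP satisfies $V\equiv\mathrm{CVP}(\mathcal F)$. The same holds for GFP. The schema is computable from a machine for $\mathcal F$ and its space bound.*

Both reductions use space $O(\log^3 n)$. The reduction from $V$ asks queries of length at most $n$. The reduction to $V$ asks a single query, of size $n^{O(\log n)}$.

**Example 1.** Let $\mathcal F$ consist of the layered circuits of size $n$ with at most $2^{\sqrt{\log n}}$ layers. The resulting schema can be validated in space $2^{O(\sqrt{\log n})}$. Every circuit can be layered and padded to a member of $\mathcal F$ of quasipolynomial size. Hence validation is not in polyL unless $\mathrm P\subseteq\mathrm{polyL}$.

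**Corollary 1 (No dichotomy).** *There is a plain schema whose validation problem is neither in polyL nor P-hard under $\le$ if and only if $\mathrm P\not\subseteq\mathrm{polyL}$. Such a problem is neither in NC nor P-complete.*

**Corollary 2.** *If $\mathrm P\not\subseteq\mathrm{polyL}$, it is undecidable whether the validation problem of a given plain schema is in polyL.*

The *circuit evaluation problem* of a fixed finite algebra takes a circuit built from its elements and operations, and asks whether a given gate has a given value.

**Corollary 3.** *Up to $\equiv$, the circuit evaluation problems of finite algebras are exactly the problems $\mathrm{CVP}(\mathcal F)$ with $\mathcal F$ decidable in logarithmic space.*

The corollaries are proved in Appendix A. Under brave SMS, a graph conforms if *some* correct assignment satisfies the selector, and we allow negation in shapes. Guessing an assignment can reveal that two nodes differ, so the usual grid argument applies (Appendix B).

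**Proposition 1.** *Every problem in NP that has both positive and negative instances is equivalent, under polynomial-time many-one reductions, to the validation problem of an SSL schema under brave SMS.*

## 4 Graphs That Certify Their Own Values

We now prove Theorem 1. The schema evaluates an AND/OR graph, but requires each gate to carry a *certificate* of its value. A certificate is a smaller graph, annotated with a run of an automaton. The bits of this run are values of other gates. If the values of the smaller graphs are easy to determine, then all gate values can be read off in parallel.

The automaton that checks certificates appears to be larger than the automaton whose runs they contain. The key step is to make it smaller: it checks only half of the registers, and the value at the root decides which half. An error in the other half may pass, but then the error reveals the value at the root. By self-reference, this step yields an infinite tower of ever larger automata beneath one finite schema.

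Throughout, graphs are acyclic and use the predicates
$$\Sigma=\{\mathsf d,\mathsf b,\mathsf p,\mathsf q_0,\mathsf q_1,\mathsf n,\mathsf m,\mathsf e\}.$$
When a predicate appears as an exponent, we identify it with its position $1,\dots,8$ in this list.

### 4.1 Automata with Boolean Registers

An *automaton* has registers $x_1,\dots,x_r$ and a set $\{0,1\}^s$ of *controls*, with $s\ge1$.

- Each control has an *instruction*: do nothing, assign $x_i:=\beta$, or test $x_i=\beta$. It also has a set of *needs*, contained in $\{1,2\}$.
- A *transition* is a triple $(c,a,c')$ with $a\in\Sigma$. Each transition *offers* a subset of $\{1,2\}$.
- There are two *initial* controls $\iota_0,\iota_1$. They do nothing and have the single need 1. All transitions leaving them offer $\{1\}$.

A *configuration* is a control together with register contents. An *$a$-step* takes a transition $(c,a,c')$ and executes the instruction of $c'$. A failed test blocks the step.

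**Definition 1.** A node $v$ is *accepted* in a configuration with control $c$ if:

1. every edge $(v,a,v')$ admits an $a$-step to a configuration in which $v'$ is accepted;
2. every need of $c$ is offered by some such step, along some edge.

We write $v\in L_\beta(\mathcal A)$ if $\mathcal A$ accepts $v$ in control $\iota_\beta$ with all registers zero.

We divide the registers into *half 0*, consisting of the first $\lceil r/2\rceil$ registers, and *half 1*, consisting of the rest.

### 4.2 Values and Certificates

Every node $u$ has a *value*, defined by induction on height:
$$\mathrm{val}(u)=1\iff\text{for some $\mathsf p$-successor $y$ of $u$ and both }\beta,\text{ all $\mathsf q_\beta$-successors of $y$ have value }\beta. \tag{1}$$
Thus $u$ evaluates a formula in disjunctive normal form (DNF). A node is *certified below $u$* if it is the target of a $\mathsf q_0$- or $\mathsf q_1$-edge whose source is reachable from $u$, possibly by the empty path. Let $Z(u)$ consist of $u$ and all nodes certified below it.

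Fix an automaton $\mathcal A$ with controls $\{0,1\}^s$. A *record of kind $a$* is a path labelled $\mathsf n^k\mathsf m^a\mathsf e$ with $k\ge s$. The *skeleton* $\mathrm{sk}_{\mathcal A}(G)$ has the nodes of $G$, and an $a$-edge from $u$ to $v$ whenever a record of kind $a$ leads from $u$ to $v$. It does not depend on node values.

Let $\nu$ map nodes to $\{0,1\}$. The *content* of a record under $\nu$ is the control spelled by $\nu$ on the targets of its first $s$ edges. A *trail* from $z$ is a possibly empty sequence of consecutive records starting at $z$. We write $a_1,\dots,a_k$ for their kinds and $c_1,\dots,c_k$ for their contents, and put $c_0=\iota_{\nu(z)}$.

**Definition 2.** A node $z$ is *$\nu$-correct for $\mathcal A$* if every trail from $z$ satisfies (T), (R$_0$) and (R$_1$):

- **(T)** Each $(c_{i-1},a_i,c_i)$ is a transition. For each need of $c_k$, some record starting at the end of the trail has a kind $a$ and content $c$ such that $(c_k,a,c)$ is a transition offering this need.
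- **(R$_j$)** When the instructions of $c_1,\dots,c_k$ that concern half $j$ are executed from zero registers, no test fails.

**Lemma 2.** *If $z$ is $\mathrm{val}$-correct for $\mathcal A$, then $z\in L_{\mathrm{val}(z)}(\mathcal A)$ in $\mathrm{sk}_{\mathcal A}(G)$.*

*Proof.* By (R$_0$) and (R$_1$), each trail determines a configuration, obtained by executing all its instructions. We show by induction on height that the end of the trail is accepted in this configuration. Every outgoing skeleton edge comes from a record that extends the trail, so the two parts of (T) give the two conditions of Definition 1. The empty trail gives the claim. ∎

Call a function $\alpha$ from nodes to $\{0,1\}$ a *decoder* if $\alpha(z)=\beta$ whenever $z\in L_\beta(\mathcal A)$ in the skeleton. On other nodes it may be arbitrary. Its *apparent valuation* $\nu$ is defined by rule (1), with $\alpha$ in place of the values on the right-hand side. This definition is not recursive.

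**Lemma 3.** *Let $\nu$ be the apparent valuation of a decoder. If all nodes certified below $u$ are $\nu$-correct, then $\nu$ and $\mathrm{val}$ agree on $u$ and on all nodes reachable from it.*

*Proof.* We use induction on the height of $u$. Let $z$ be certified below $u$. By the induction hypothesis, $\nu$ and $\mathrm{val}$ agree at and below $z$, so $z$ is $\mathrm{val}$-correct. Lemma 2 gives $\alpha(z)=\mathrm{val}(z)$. At any node reachable from $u$, both valuations are computed by rule (1) from such nodes $z$, so they agree. ∎

In particular, a lowest apparent error is a real error.

### 4.3 A Tower of Automata

Fix $\mathcal F$. For all sufficiently large $r$ we define an automaton $\mathcal A_r$ with $r$ registers, which checks certificates for $\mathcal A_{r'}$, where $r'=\lfloor 3r/2\rfloor$. For now, suppose that a one-tape machine $T$ computes the *tables* of these automata. That is, given the parameter in binary and the relevant controls and predicate, $T$ returns transitions, offers, needs and instructions.

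We describe $\mathcal A_r$ as a nondeterministic program that takes one step per edge. Its control holds a bounded number of integers below $2r$, and so is a word of length $s(r)=O(\log r)$. The program reads a register by guessing its content and testing the guess. Unless stated otherwise:

- each step follows an $\mathsf n$-edge;
- each control of an unfinished subprogram has need 1, which every next step offers.

Since graphs are acyclic, every subprogram that is started must then be completed along some path.

From $\iota_\beta$, a $\mathsf d$-edge enters the direct mode and a $\mathsf b$-edge enters the recursive mode.

**Direct mode.** The program follows a path labelled $w\mathsf e$, with $w\in\{\mathsf n,\mathsf m\}^*$ and $|w|\le r/4$, and stores $w$ in registers. It checks that $w$ encodes a pair $(C,g)$ with $C\in\mathcal F$. It then evaluates gates $1,\dots,g$ in order, using one register per gate, and finishes only if $g$ has value $\beta$. The number of steps does not depend on gate values. Apart from $\beta$, the only gate values kept in the control are those of the current gate and its inputs.

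**Recursive mode.** The $\mathsf b$-edge leads to the control $\mathit{cert}(\beta)$. All controls of this mode additionally remember the bit $j=\beta$, which we omit from the notation.

The first $\lceil r'/2\rceil$ registers form a *bank*, used to hold half $j$ of the registers of $\mathcal A_{r'}$. The remaining registers hold two controls of $\mathcal A_{r'}$, called *old* and *new*, and $\lfloor\sqrt r\rfloor$ tape cells for $T$. These fit for large $r$.

Some controls *claim* a value $\gamma$ for their node. Claims are checked as follows.

- A control claiming $\gamma$ has a $\mathsf p$-transition to $\mathit{clause}(0)$. If $\gamma=1$, it also has a $\mathsf p$-transition to $\mathit{clause}(1)$, and need 2, which only that transition offers.
- The control $\mathit{clause}(1)$ has no needs. For each $\gamma$ it has a $\mathsf q_\gamma$-transition to $\mathit{cert}(\gamma)$.
- The control $\mathit{clause}(0)$ has $\mathsf q_0$- and $\mathsf q_1$-transitions to both $\mathit{cert}(0)$ and $\mathit{cert}(1)$. It has need 1, offered only by the $\mathsf q_\gamma$-transitions to $\mathit{cert}(1-\gamma)$.
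- The control $\mathit{cert}(\gamma)$ claims $\gamma$ and also has need 1.

For each $N\subseteq\{1,2\}$ there is a control $\mathit{end}(N)$ with needs $N$. From $\mathit{cert}(\gamma)$ and from $\mathit{end}(N)$, an $\mathsf n$-edge starts the *record program*. Its first transition offers a guessed set $O$, which must be $\{1\}$ when it starts from $\mathit{cert}(\gamma)$. The program does the following.

1. At the first $s(r')$ nodes it claims values and stores them in *new*.
2. If it started from $\mathit{cert}(\gamma)$, it clears the bank and sets *old* to $\iota_\gamma$.
3. It guesses $a\in\Sigma$. Running $T$ on a freshly initialised tape, it verifies that $(\mathit{old},a,\mathit{new})$ is a transition of $\mathcal A_{r'}$ offering exactly $O$. It also obtains the needs $N'$ and the instruction of *new*.
4. If this instruction concerns half $j$, it executes it on the bank.
5. It copies *new* to *old*, idles for any number of steps, and follows a path labelled $\mathsf m^a\mathsf e$ to $\mathit{end}(N')$.

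**Self-reference.** The description above makes sense for any machine code $\tau$ in place of $T$, with runs exceeding the allotted tape being rejected. Computing a table entry of the resulting automaton means examining one program step. It does not involve running $\tau$. One machine therefore computes all these tables from $\tau$, $r$ and the query, in space $O(\log r+|\tau|)$, with a constant determined by the machine for $\mathcal F$.

By Kleene's recursion theorem, there is a machine $T$ that computes the tables for its own code. Producing that code takes constant space, so $T$ always halts and uses space $O(\log r)$.

Choose $r_0$ so large that, for all $r\ge r_0$, everything above fits into the stated controls and registers. In particular, $T$ answers queries about $\mathcal A_{r'}$ within $\lfloor\sqrt r\rfloor$ cells. All constants are explicit, so $r_0$ is computable. This completes the definition of the automata.

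Put $r_{i+1}=\lfloor 3r_i/2\rfloor$ and $\mathcal B_i=\mathcal A_{r_i}$.

**Lemma 4.** *Let $v\in L_\beta(\mathcal B_i)$. Then $v$ has an outgoing $\mathsf d$- or $\mathsf b$-edge, and:*

*(a) every maximal path from $v$ starting with $\mathsf d$ has a prefix labelled $\mathsf d w\mathsf e$, where $w\in\{\mathsf n,\mathsf m\}^*$ encodes a pair $(C,g)$ with $C\in\mathcal F$ and $g$ of value $\beta$;*

*(b) every $\mathsf b$-successor $z$ of $v$ has value $\beta$, and all nodes of $Z(z)$ satisfy* (T) *and* (R$_\beta$) *for $\mathcal B_{i+1}$ under $\mathrm{val}$.*

*Proof.* The first assertion follows from the need of $\iota_\beta$. By Definition 1, along any path from $v$ we can choose successive steps so that every node is accepted in its configuration. Such a path cannot end in an unfinished subprogram, which proves (a).

For (b), induction on height shows that a node accepted in a claiming control has the claimed value. Hence $\mathrm{val}(z)=\beta$. Every $\mathsf q_0$- or $\mathsf q_1$-transition enters a $\mathit{cert}$ control. So each $z'\in Z(z)$ is accepted in control $\mathit{cert}(\mathrm{val}(z'))$ with $j=\beta$.

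Choose accepted configurations along a trail from $z'$. The record program reads the true contents, verifies each transition, and executes the instructions of half $\beta$ from zero. This gives (R$_\beta$) and the first part of (T).

At the end of the trail, each need of its last control is offered by the first step of some record program. That program is completed along some record, and its step 3 confirms the offer. This gives the second part of (T). ∎

### 4.4 The Schema

Our schema accepts a graph precisely when:

- no cycle is reachable from $o$;
- $\mathrm{val}(o)=1$;
- all nodes of $Z(o)$ are $\mathrm{val}$-correct for the fixed finite automaton $\mathcal B_0$.

To apply Lemma 1, we exhibit a summary. The type of a node records its value and whether it satisfies the condition on $y$ in (1).

The remaining requirements are built, with bounded nesting, from Boolean operations and statements of one form: some path from the current node is accepted by a fixed finite word automaton. This word automaton reads predicates and the truth values of previously defined statements. For each such automaton, the type also records the states from which an accepted path exists. That set is determined by the earlier components of the type and the types of the successors.

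Lemma 1 now gives a plain schema. Let $V$ be its validation problem.

### 4.5 Reducing Validation to Circuits

**Proposition 2.** $V\le\mathrm{CVP}(\mathcal F)$.

*Proof.* Reject if a cycle is reachable from $o$. Otherwise let $G$ be the part reachable from $o$, and let $n$ be its number of nodes. Define
$$G_0=\mathrm{sk}_{\mathcal B_0}(G),\qquad G_{i+1}=\mathrm{sk}_{\mathcal B_{i+1}}(G_i).$$
Taking a skeleton at least halves the length of the longest path. Hence $G_i$ has no edges for $i\ge\log_2 n$.

We define a procedure $\mathrm{Decide}(i,v)$, working in $G_i$. All choices take the first available option in a fixed order.

1. If $v$ has a $\mathsf d$-edge, follow a maximal path starting with it. Read the word between $\mathsf d$ and the first $\mathsf e$, and return the oracle's answer on that word. Return 0 if the path has no such form.
2. If $v$ has no $\mathsf b$-edge, return 0. Otherwise choose a $\mathsf b$-successor $z$.
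3. Let $\nu$ be the apparent valuation on $G_i$ obtained from $\alpha(u)=\mathrm{Decide}(i+1,u)$.
4. If all nodes of $Z(z)$ are $\nu$-correct for $\mathcal B_{i+1}$, return $\nu(z)$.
5. Otherwise choose $z'\in Z(z)$ that is not $\nu$-correct, although all nodes certified below it are. Return 0 if $z'$ satisfies (R$_0$) under $\nu$, and 1 otherwise.

We claim that $\mathrm{Decide}(i,v)=\beta$ whenever $v\in L_\beta(\mathcal B_i)$ in $G_i$. The proof is by downward induction on $i$. If $G_i$ has no edges, the claim is vacuous. Step 1 is right by Lemma 4(a).

In step 3, $\alpha$ is a decoder by the induction hypothesis. In step 4, Lemmas 3 and 4(b) give $\nu(z)=\mathrm{val}(z)=\beta$.

In step 5, Lemma 3 shows that $\nu=\mathrm{val}$ at and below $z'$. By Lemma 4(b), $z'$ satisfies (T) and (R$_\beta$). It must therefore violate (R$_{1-\beta}$), and the procedure returns $\beta$. This proves the claim.

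To decide $V$, form the apparent valuation $\nu$ on $G$ from the decoder $\mathrm{Decide}(0,\cdot)$. Accept if $\nu(o)=1$ and all nodes of $Z(o)$ are $\nu$-correct for $\mathcal B_0$. If they all are, then $\nu=\mathrm{val}$ by Lemma 3. If not, the same lemma shows that a lowest incorrect node is also incorrect under $\mathrm{val}$. In both cases the answer is right.

It remains to bound the space. Only levels $i=O(\log n)$ occur. At these levels, controls and register indices have $O(\log n)$ bits, and $T$ uses space $O(\log n)$.

Skeleton edges and the conditions of Definition 2 reduce to a bounded nesting of reachability tests in graphs of polynomial size. A vertex of such a graph holds a node, a bounded number of controls and counters, and at most one register index with its bit. Tracking one register suffices because each instruction concerns only one.

By Savitch's theorem, each level uses space $O(\log^2n)$, apart from calls to $\mathrm{Decide}$ and edge tests. Recomputing these on demand gives $O(\log^3 n)$ in total. Writing a query in step 1 requires only edge tests, which make no oracle calls. ∎

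### 4.6 Reducing Circuits to Validation

We must now build correct certificates without knowing the gate values. This is possible because each pair of adjacent controls depends on few gates, so its bits can be written as small DNFs.

Fix $C\in\mathcal F$, and let $N$ bound the encoding length of all pairs $(C,g)$. Write $\mathrm{in}(g)$ for the inputs of gate $g$, and $[g]$ for its value.

**Definition 3.** A *blueprint* for $g$ at level $i$ is an acyclic graph with a root from which all nodes are reachable. Each edge $e$ carries a set $D_e$ of gates earlier than $g$, and a table mapping each assignment of $D_e$ to a pair of controls of $\mathcal B_i$.

We require that the entries selected by the true gate values come from one labelling of the nodes by controls, in which:

- the root has control $\iota_{[g]}$;
- every edge is a transition;
- each need of a node is offered by one of its outgoing edges;
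- no test fails along any path from the root, starting from zero registers.

Other table entries are arbitrary. The *width* of the blueprint is $\max_e|D_e|$.

**The lowest level.** Choose the least $k$ with $r_k\ge4N$, so $k=O(\log N)$. For each $g$, the direct mode on $(C,g)$ gives a blueprint at level $k$ consisting of one path of polynomial length. Each control depends only on $\mathrm{in}(g)$ and the inputs of the gate being evaluated, so the width is at most 6. These blueprints are computable in logarithmic space.

**Assembling certificates.** Suppose that we have blueprints $H_g$ at level $i\le k$ for all gates, of width at most $w$ and size at most $S$. We build a graph $G^*$.

Take disjoint copies of the $H_g$, and call their roots $z_g$. Replace each edge of kind $a$ by a fresh path labelled $\mathsf n^\ell\mathsf m^a\mathsf e$. If $i=0$, take $\ell=s(r_0)$. Otherwise take $\ell$ polynomial in $r_i$ and large enough for the record program of $\mathcal B_{i-1}$ to finish. Such an $\ell$ exists because $T$ halts in space $O(\log r_i)$.

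To *attach* a Boolean function of a gate set $D$ to a node $u$, add a fresh $\mathsf p$-successor $y$ of $u$ for each satisfying assignment. For each $h\in D$ assigned $\gamma$, add a $\mathsf q_\gamma$-edge from $y$ to $z_h$. We attach:

- to $z_g$, the function of $\mathrm{in}(g)$ computed by gate $g$;
- to the target of the $t$-th edge of the record replacing $e$, for $t\le s(r_i)$, the function of $D_e$ giving bit $t$ of the second control in the table of $e$.

**Lemma 5.** *The graph $G^*$ is acyclic. Each $z_g$ has value $[g]$ and is $\mathrm{val}$-correct for $\mathcal B_i$. Every certified node is one of the $z_g$.*

*Proof.* Edges leaving the copy of $H_g$ and its attached DNFs lead to nodes $z_h$ with $h<g$, so there are no cycles. By induction on $g$, all attached functions evaluate on the true gate values. Thus $\mathrm{val}(z_g)=[g]$, and every record contains the true control of its endpoint. The trails from $z_g$ correspond exactly to the paths from the root of $H_g$. Definition 3 therefore gives (T), (R$_0$) and (R$_1$). The last assertion holds by construction. ∎

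**Lemma 6.** *If $i>0$ and $w\ge2$, we can construct blueprints for all gates at level $i-1$, of width at most $w+2$ and size at most $S\cdot2^{O(w)}\cdot N^{O(1)}$. The construction uses space $O(\log S+w+\log N)$.*

*Proof.* For gate $g$, take the part of $G^*$ reachable from $z_g$ and add a new root with a $\mathsf b$-edge to $z_g$. Label this root $\iota_{[g]}$. Label the other nodes by controls of the recursive mode with $j=[g]$, as follows.

- Node $z_h$ gets $\mathit{cert}([h])$.
- A DNF node $y$ gets $\mathit{clause}(1)$ if its assignment is the true one, and $\mathit{clause}(0)$ otherwise.
- A non-root node of $H_h$ gets $\mathit{end}(N')$, where $N'$ is the set of needs of its control in $H_h$.
- The inner nodes of a record follow the record program on the true pair of controls, idling until $\ell$ edges labelled $\mathsf n$ have been used.

By Lemma 5 and Definition 3, all edges are transitions and all needs are met.

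No test fails. Whenever a path enters a new certificate, the program initialises its registers before reading them. Tests outside the bank guess the actual contents. Within one certificate, the instructions on the bank reproduce those of half $j$ along a path of $H_h$ from its root.

It remains to give the tables. The controls along the record replacing $e$ are determined by $j$, the position in the record, and the pair of controls for $e$. Indeed, everything that the program reads from *old*, *new* and the tape of $T$ is determined by this pair. The bank never influences the control except by blocking a step.

We may therefore use the set $D_e\cup\mathrm{in}(g)$ for all edges of this record. The same set works for its attached DNFs, including their edges to nodes $z_h$, since then $h\in D_e$. For the DNF attached to $z_h$ we use $\mathrm{in}(h)\cup\mathrm{in}(g)$, and for the new root edge we use $\mathrm{in}(g)$. All these gates precede $g$.

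A table entry is computed by simulating the record program on the pair of controls selected by the assignment, disregarding the bank. If the simulation rejects, we fill in arbitrary controls. This needs $O(\log N)$ space beyond indices into the input and the assignment. The size bound follows because there are at most $N$ gates and $r_i=O(N+r_0)$. ∎

**Proposition 3.** $\mathrm{CVP}(\mathcal F)\le V$.

*Proof.* Reject if the input is not a pair $(C,g)$ with $C\in\mathcal F$. Otherwise start from level $k$ and apply Lemma 6 until level 0 is reached. Assemble $G^*$ once more, and rename $z_g$ to $o$. By Lemma 5, the resulting graph conforms exactly when $[g]=1$.

There are $O(\log N)$ levels, so the width remains $O(\log N)$. Each level multiplies the size by $N^{O(1)}$, giving $N^{O(\log N)}$ in total. Each level uses space $O(\log^2N)$, so their composition uses space $O(\log^3N)$. ∎

Propositions 2 and 3 prove Theorem 1 for LFP, and duality gives GFP.

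## 5 Conclusion

Fixpoint semantics guarantees polynomial-time validation, but it does not divide schemas into parallelisable and P-complete ones, unless $\mathrm P\subseteq\mathrm{polyL}$. Three points follow.

1. The phenomenon already occurs in the negation-free common core of ShEx and SHACL, and is the same under LFP and GFP.
2. A dichotomy, or a complete test for parallel validation, requires restricting that core.
3. The known dichotomies for circuit evaluation depend on laws such as associativity. Finiteness of the algebra alone does not suffice.

Two questions remain. Our reduction from circuits has quasipolynomial size, and we do not know whether polynomial size is achievable. Our schemas accept only when the reachable part of the graph is acyclic, and we do not know whether cyclic data gives rise to further complexities under LFP.

## References

- Ahmetaj, S., et al. 2026. Common foundations for recursive shape languages. arXiv:2604.20946.
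- Beaudry, M.; McKenzie, P.; Péladeau, P.; Thérien, D. 1997. Finite monoids: from word to circuit evaluation. *SIAM J. Comput.* 26(1).
- Bulatov, A. 2017. A dichotomy theorem for nonuniform CSPs. *FOCS*.
- Corman, J.; Reutter, J.; Savković, O. 2018. Semantics and validation of recursive SHACL. *ISWC*.
- Corman, J.; Florenzano, F.; Reutter, J.; Savković, O. 2019. Validating SHACL constraints over a SPARQL endpoint. *ISWC*.
- Durand, B.; Romashchenko, A.; Shen, A. 2012. Fixed-point tile sets and their applications. *J. Comput. Syst. Sci.* 78(3).
- Feder, T.; Vardi, M. 1998. The computational structure of monotone monadic SNP and constraint satisfaction. *SIAM J. Comput.* 28(1).
- Ganardi, M.; Hucke, D.; König, D.; Lohrey, M. 2018. Circuits and expressions over finite semirings. *ACM Trans. Comput. Theory* 10(4).
- Idziak, P.; Kawałek, P.; Krzaczkowski, J. 2020. Intermediate problems in modular circuits satisfiability. *LICS*.
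- Ji, Z.; Natarajan, A.; Vidick, T.; Wright, J.; Yuen, H. 2020. MIP\* = RE. arXiv:2001.04383.
- Karakostas, G.; Lipton, R.; Viglas, A. 2003. On the complexity of intersecting finite state automata and NL versus NP. *Theor. Comput. Sci.* 302.
- Kozen, D. 1977. Lower bounds for natural proof systems. *FOCS*.
- Ladner, R. 1975a. The circuit value problem is log space complete for P. *SIGACT News* 7(1).
- Ladner, R. 1975b. On the structure of polynomial time reducibility. *J. ACM* 22(1).
- Lutz, C.; Sabellek, L. 2022. A complete classification of the complexity and rewritability of ontology-mediated queries based on the description logic EL. *Artif. Intell.* 308.
- Lutz, C.; Wolter, F. 2017. The data complexity of description logic ontologies. *Log. Methods Comput. Sci.* 13(4).
- Oudshoorn, A.; Ortiz, M.; Šimkus, M. 2026. Static analysis of recursive SHACL. arXiv:2605.02787.
- Zhuk, D. 2020. A proof of the CSP dichotomy conjecture. *J. ACM* 67(5).

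## A Proofs of the Corollaries

*Proof of Corollary 1.* Validation against a fixed plain schema is in P. So if $\mathrm P\subseteq\mathrm{polyL}$, no intermediate schema exists.

Otherwise we use Ladner's delayed diagonalisation (1975b). Enumerate the polylogarithmic-space machines, with and without an oracle, clocked so that they halt. Run a deterministic process in stages, and let $\sigma(t)$ be its stage after $t$ steps. Put
$$\mathcal F=\{C\mid\sigma(\lfloor\log|C|\rfloor)\text{ is odd}\}.$$
This family is decidable in logarithmic space.

- Stage $2i-1$ searches for an input on which the $i$-th machine disagrees with $\mathrm{CVP}(\mathcal F)$.
- Stage $2i$ searches for an input on which the $i$-th oracle machine, with oracle $\mathrm{CVP}(\mathcal F)$, disagrees with CVP.

By the time the process has written down a circuit $C$, it has taken at least $|C|$ steps. It can thus decide whether $C\in\mathcal F$ from its own past.

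If an odd stage never ends, then $\mathcal F$ is cofinite and $\mathrm{CVP}(\mathcal F)\in\mathrm{polyL}$. If an even stage never ends, then $\mathcal F$ is finite and $\mathrm{CVP}\le\mathrm{CVP}(\mathcal F)$. Either case puts CVP in polyL, contrary to the assumption.

Hence all stages end, and $\mathrm{CVP}(\mathcal F)$ is neither in polyL nor P-hard under $\le$. Theorem 1 transfers both properties to a schema. ∎

*Proof of Corollary 2.* Given a Turing machine $M$, let $\mathcal F$ contain the circuits $C$ such that $M$ halts on empty input within $\log|C|$ steps. If $M$ halts, $\mathcal F$ is cofinite; otherwise it is empty. The schema computed by Theorem 1 therefore has its validation problem in polyL exactly when $M$ does not halt. ∎

*Proof of Corollary 3.* Given a finite algebra, encode its elements in binary and replace every element and operation by a fixed Boolean circuit. Use a fixed layout that identifies these blocks. The resulting circuits form a logspace-decidable family $\mathcal F$. Each Boolean gate is determined by the arguments of its block, and each block's value is determined by its output gates. So the two evaluation problems are equivalent.

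Conversely, given $\mathcal F$, take the summary and the problem $V$ of Section 4.4. Consider terms over a constant $0$ and binary symbols $a\in\Sigma$. The term $0$ denotes a single node. The term $a(t,t')$ denotes the tree $t'$ with an additional $a$-edge from its root to a copy of $t$.

The set of predicate/type pairs at the root is computed by a finite algebra on $2^{\Sigma\times Q}$. Hence the terms denoting conforming trees form a regular language $L$. Let $\mathbb A$ be its syntactic algebra.

An acyclic graph becomes a circuit over $\mathbb A$ by listing the outgoing edges of each node. Thus $V$ reduces to evaluation over $\mathbb A$.

For the other direction, first replace each element of $\mathbb A$ in a circuit by a fixed term denoting it. Then give gate $u$ an $a$-edge to gate $t$ whenever some gate $a(t,t')$ is reached from $u$ by following second arguments. In the resulting graph, $u$ has the same type as the tree it denotes, so $V$ decides membership in $L$. An element of $\mathbb A$ is determined by membership in $L$ under finitely many fixed contexts. Evaluation over $\mathbb A$ therefore reduces to $V$. ∎

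## B Proof of Proposition 1

We follow the approach of Feder and Vardi (1998). Guessed shapes are used to test grids under SMS by Oudshoorn et al. (2026).

Use predicates $\mathsf r$ (right) and $\mathsf u$ (up). The declaration $x:x$ lets $x$ denote any set of nodes. Let $\mathit{defect}$ be the disjunction, over both orderings $(a,b)$ of $\{\mathsf r,\mathsf u\}$, of
$$\exists a.x\wedge\exists a.\neg x,\qquad \exists a.\exists b.x\wedge\exists b.\exists a.\neg x,$$
$$\exists a.\top\wedge\exists b.\forall a.\bot,\qquad \forall a.\bot\wedge\exists b.\exists a.\top .$$
Declare $\mathit{bad}:\mathit{defect}\vee\exists\mathsf r.\mathit{bad}\vee\exists\mathsf u.\mathit{bad}$.

Some correct assignment puts $\mathit{bad}$ at $o$ exactly when a cycle, or a defect for some choice of $x$, is reachable from $o$. If neither is, then $\mathsf r$ and $\mathsf u$ are commuting partial functions, each preserving the distance to the other's border. These two distances identify each reachable node, so the reachable part is a rectangular grid. Conversely, a grid has neither cycles nor defects.

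Let the NP problem $X$ be decided by a nondeterministic one-tape machine running in polynomial time. We may assume that it never blocks before halting, and that its head movements and running time depend only on the input length.

Two further predicates mark the bits of an input word along the bottom row, up to the first unmarked node. Self-declared shapes guess a computation tableau. A recursive shape $\mathit{run}$ checks the usual local tiling and border conditions, and that the rejecting state does not occur. The computation may be cut off at the top or right border. Finally, declare $\mathit{ok}:\mathit{bad}\vee\mathit{run}$.

Negation is applied only to guessed shapes, so every guess extends to a correct assignment. Non-grids conform, and so do grids too small for the computation to finish. Both cases are recognisable in polynomial time. Any other grid conforms exactly when its input word belongs to $X$. This reduces validation to $X$. Writing a word on a sufficiently large grid gives the converse reduction. ∎
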